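\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ann}{Assumption}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\EE{\mathcal{E}}
\def\CC{\mathcal{C}}
\def\Sv{\mathcal{S}}
\def\T{\mathcal{T}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Lower deviations and left tail of the martingale limit for supercritical multitype branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a supercritical branching process in an i.i.d.\ environment can survive and yet be small. Extinction is allowed, and there are finitely many types, with positive mean matrices.\\
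We determine the rate of decrease of $\P(1\leq |Z_n|\leq e^{\theta n})$ under no moment assumption beyond the logarithmic ones which ensure survival. We then give a criterion for the martingale limit $W$ to have a harmonic moment on the survival event. For one type, all its conditions are necessary as well as sufficient.\\
For non-arithmetic environments satisfying a moment condition, we prove the power law $\P(0<W\leq x)\sim Cx^{\alpha}$ as $x\to0$. For one type, we also give variational formulas for $\alpha$ and for the rate of decrease of $\P(Z_n=j)$.
\end{abstract}

\section{Introduction}
In a branching process in random environment (BPRE), individuals reproduce independently according to a law which is drawn afresh in every generation \cite{SW,AK}. A supercritical BPRE typically either dies out or grows like its conditional mean. It can also be alive and abnormally small, in three senses: it stays bounded, it grows at a lower exponential rate, or the limit $W$ of the normalized population is close to zero. For a Galton--Watson process with generating function $f$ and extinction probability $q>0$, the number $f'(q)$ governs all three. In particular \cite{Dubuc}, $\P(0<W\leq x)$ is of order $x^\alpha$, where $f'(q)f'(1)^\alpha=1$.

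In a random environment, Bansaye and B\"oinghoff \cite{BB14} proved that $\P(Z_n=j)=e^{-\varrho n+o(n)}$. They computed $\varrho$ for linear fractional laws (see also \cite{Bo}) and pointed out the link with the left tail of $W$. Lower large deviations were obtained in \cite{BBe,GLM17} without extinction and in \cite{BB13} with extinction. The latter paper requires a negative moment of $f'(1)$, an $L\log L$ condition, and either all moments of $f'(1)/(1-f(0))$ or a uniform bound on normalized second moments.

The study of the left tail of $W$ goes back to Hambly \cite{Hambly}. Huang and Liu \cite{HL} and Grama, Liu and Miqueu \cite{GLM23} found the critical exponent for harmonic moments. Chen and Zhang \cite{CZ} recently obtained a power law for the distribution function and the density. These three papers impose boundedness conditions on the environment and assume that everyone has at least one child. The population then cannot decrease, and the exponent solves $\E[f'(0)f'(1)^\alpha]=1$. For several types, see \cite{HLV} for small values in the linear fractional case, \cite{GLP} for the construction of $W$, and \cite{GLP2} for conditions ensuring harmonic moments.

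In this paper we allow both extinction and several types. The population can then make arbitrarily high excursions and come back, and the main task is to control these returns. The results are stated in Section \ref{results}. Section \ref{prelim} contains estimates for large populations. Sections \ref{secLD} and \ref{secrho} deal with lower deviations and with $\varrho$, Section \ref{secharm} with harmonic moments, and Section \ref{sectail} with the left tail. The variational formulas are proved in Section \ref{secvar}, and Section \ref{examples} gives two examples.\\

Let us define the model. Populations are row vectors in $\N_0^d$, with $d\geq1$. Let $Q=(Q^1,\dots,Q^d)$ be a random family of probability measures on $\N_0^d$, and let $\EE=(Q_1,Q_2,\dots)$ be a sequence of i.i.d.\ copies of $Q$. Given $\EE$, the individuals of generation $n-1$ reproduce independently, those of type $i$ according to $Q_n^i$. Their children form $Z_n$. We write $\P_z$ when $Z_0=z$, and $\Sv:=\{Z_n\neq0 \text{ for all } n\}$.

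Let $M$ be the matrix whose $i$-th row is the mean of $Q^i$, and let $p^i:=1-Q^i(0)$ and $p:=\min_i p^i$. A subscript $n$ refers to $Q_n$, and $M_{k,n}:=M_{k+1}\cdots M_n$. We put $|x|:=\sum_i|x_i|$ and write $\one$ for the column of ones. For a nonnegative matrix, $\|A\|$, $\min A$ and $\max A$ are the sum, the smallest and the largest of its entries. The norm is submultiplicative, and
\begin{equation}\label{sandwich}
\min B\,\|A\|\,\|A'\|\leq \|ABA'\|\leq \max B\,\|A\|\,\|A'\|,\qquad \|ABA'\|\geq \min A\,\|B\|\,\min A'.
\end{equation}
The following assumption holds in the whole paper.

\begin{ann}\label{super}
The entries of $M$ are a.s.\ positive and finite, $\E[\log^+\|M\|]<\infty$, $\E[\log(1/p)]<\infty$, and the Lyapunov exponent $\gamma:=\lim_n \frac1n\log\|M_{0,n}\|$ is positive.
\end{ann}

For $d=1$ we write $m=M$, $X=\log m$ and $S_n=X_1+\dots+X_n$. We denote by $f_n$ the generating function of $Q_n$ and set $f_{0,n}=f_1\circ\dots\circ f_n$. If $\E|X|<\infty$, Assumption \ref{super} is then the survival criterion of \cite{SW}.

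We recall Birkhoff's theorem \cite[Chapter 3]{Seneta}. Every positive matrix $A$ has a contraction coefficient $\mathsf c(A)\in[0,1)$, with $\mathsf c(AA')\leq\mathsf c(A)\mathsf c(A')$. The image of the unit simplex under the projective action of $A$, on rows or on columns, has diameter at most a constant times $\mathsf c(A)$. Hence $U_n:=\lim_k M_{n,k}\one/|M_{n,k}\one|$ exists a.s.\ and is proportional to $M_{n+1}U_{n+1}$. Following \cite{GLP}, we set
$$W_n:=\frac{Z_nU_n}{Z_0M_{0,n}U_n},\qquad W:=\lim_{n\to\infty}W_n.$$
Given $\EE$, $(W_n)$ is a nonnegative martingale with mean $1$. For $d=1$, $W_n=e^{-S_n}Z_n/Z_0$.

\section{Probability of being small without extinction}\label{results}
Our main interest is in the following case.

\begin{ann}\label{ext}
With positive probability, $Q^i(0)>0$ for all $i$.
\end{ann}

Under this assumption, we fix $z_*\neq0$ such that the set $\Omega_*$ of families with $Q^1(z_*)>0$ and $\min_iQ^i(0)>0$ has positive probability. The mean matrices are positive, so type $1$ is present in generation $n-1\geq1$ with positive probability given $\EE$. Thus
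\begin{equation}\label{reset}
\P_z(Z_n=z_*\,|\,\EE)>0\quad\text{a.s.\ on }\{Q_n\in\Omega_*\}\qquad(z\neq0,\ n\geq2).
\end{equation}
The set $\CC$ of nonzero states which can be reached from $z_*$ is therefore an aperiodic communicating class. For $d=1$, it is the set $Cl(\mathcal I)$ of \cite{BB14}. As in that paper, Fekete's lemma shows that
$$\varrho:=-\lim_{n\to\infty}\tfrac1n\log\P_z(Z_n=y)\in[0,\infty)$$
exists and is the same for all $z,y\in\CC$, and that $\P_{z_*}(Z_n=z_*)\leq e^{-\varrho n}$. With (\ref{reset}), this gives
\begin{equation}\label{fekete}
\P_z(1\leq|Z_n|\leq x)\leq C(z,x)\,e^{-\varrho n}\qquad(z\in\CC,\ x\geq1,\ n\geq0).
\end{equation}

The cost of a poor environment is measured by
$$\Lambda(u):=\inf_{n\geq1}\Big\{-\tfrac1n\log\P\big(\|M_{0,n}\|\leq e^{un}\big)\Big\}\in[0,\infty].$$
This function is nonincreasing and vanishes for $u>\gamma$. It is convex, because the norm is submultiplicative. For $d=1$, it is Cram\'er's rate function for the lower deviations of $S$, which is right-continuous.

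\begin{theo}\label{thLD}
Under Assumption \ref{ext}, for all $z\in\CC$ and $\theta>0$,
$$\lim_{n\to\infty}\tfrac1n\log\P_z\big(1\leq|Z_n|\leq e^{\theta n}\big)=-I(\theta),\qquad
I(\theta):=\inf_{0\leq t<1}\Big\{t\varrho+(1-t)\Lambda\Big(\frac{\theta}{1-t}\Big)\Big\}.$$
\end{theo}

The form of $I$ was found in \cite{BBe,BB13} for $d=1$: the population stays bounded until time $tn$ and then follows a poor environment. The moment conditions of these papers prevent a large population from falling far below its mean. Under Assumption \ref{super} alone, such falls may be cheap. We show that their effect is already contained in $\varrho$, since a fall can be followed by typical growth and then repeated. The same idea sharpens \cite[Proposition 2.2]{BB14}.

\begin{prop}\label{proprho}
Let Assumption \ref{ext} hold.

(i) If $\sup_{z\neq0}\E_z[(|z|/|Z_1|)^s;Z_1\neq0]<\infty$ for some $s>0$, then $\varrho>0$. For $d=1$, this condition is also necessary.

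(ii) If $d=1$, or if $\Lambda(u)<\infty$ for some $u<0$, then $\varrho\leq\Lambda(0)=\Lambda(0+)$ and $I(0+)=\varrho$.
\end{prop}

We now turn to $W$. Given $Q$, let $m^i$ be the mean of $Q^i$ conditioned to be nonzero. Let $\zeta_N^i$ be the average of $N$ independent vectors with this conditioned law, divided by $|m^i|$, and let $\zeta^i_\infty:=m^i/|m^i|$. For $a>0$, put $\psi(t):=(t^{-a}-1)^+$ and
$$\omega(N):=\sum_{i=1}^d\E\big[\,|\zeta_N^i-\zeta_\infty^i|+\psi(|\zeta_N^i|)\ \big|\ Q\big],\qquad
D:=\frac{\max M}{\min M}\cdot\frac{\max_ip^i}{\min_ip^i}.$$
Averages form a reverse martingale, so $\omega$ is nonincreasing by convexity. Our moment condition is
\begin{equation}\tag{$H_a$}
\E\Big[D^{2a+3}\Big(1+\sum_{k\geq0}\omega(2^k)\Big)\Big]<\infty .
\end{equation}
It gets stronger as $a$ increases. We have not tried to optimize the power of $D$. For $d=1$ we have $D=1$ and $\psi(t)\geq a(1-t)^+$, so $(H_a)$ is equivalent to
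\begin{equation}\label{series}
\sum_{k\geq0}\E\big[(\zeta_{2^k}^{-a}-1)^+\big]<\infty.
\end{equation}

Here is a more familiar sufficient condition. Truncating the summands at $N^{1/4}$ bounds $\E[|\zeta^i_N-\zeta^i_\infty|\,|\,Q]$ by $dN^{-1/4}+2\E[|\zeta_1^i|;|\zeta_1^i|>N^{1/4}\,|\,Q]$. Hence
\begin{equation}\label{llogl}
\sum_{k\geq0}\E\big[|\zeta^i_{2^k}-\zeta^i_\infty|\ \big|\ Q\big]\leq C\,\E\big[1+|\zeta_1^i|\log^+|\zeta_1^i|\ \big|\ Q\big].
\end{equation}
Moreover $|\zeta_N^i|\geq1/|m^i|\geq p/\|M\|$, so that $\psi(|\zeta_N^i|)\leq C(\|M\|/p)^a|\zeta_N^i-\zeta^i_\infty|$. Thus $(H_a)$ holds as soon as $D^{2a+3}(\|M\|/p)^a(1+|\zeta_1^i|\log^+|\zeta_1^i|)$ is integrable for each $i$. For example, it holds for every $a$ when the offspring numbers are Poisson with lognormal means.

Finally, we introduce the weighted Green function
$$G_a(y):=\sum_{n\geq0}\E_y\big[\|M_{0,n}\|^a;Z_n=y\big]$$
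and the return time $\sigma:=\inf\{n\geq1:Z_n=Z_0\}$. The next result does not require Assumption \ref{ext}.

\begin{theo}\label{thharm}
Let $a>0$.

(i) Assume $(H_a)$ and let $z\neq0$. Then $\E_z[W^{-a};\Sv]<\infty$ if and only if $G_a(y)<\infty$ for every $y\neq0$ which can be reached from $z$.

(ii) Let $d=1$ and $\E_1[Z_1\log^+(Z_1)/m_1]<\infty$. Then $\E_1[W^{-a};\Sv]<\infty$ if and only if (\ref{series}) holds, $\E[Q(1)m^a]<1$ and, in case extinction is possible,
$$\E_{z_*}\big[e^{aS_\sigma};\sigma<\infty\big]<1.$$
\end{theo}

The $L\log L$ hypothesis in (ii) is no restriction, since $W=0$ a.s.\ without it \cite{Tanny}. Condition (\ref{series}) matters even when extinction is impossible, see Example 1 in Section \ref{examples}.

Under Assumption \ref{ext}, the last inequality in (\ref{sandwich}) shows that the series $\sum_n\E_y[\|M_{0,n}\|^a;Z_n=y']$, for $y,y'\in\CC$, are all finite or all infinite. We define
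$$\alpha:=\sup\{a\geq0:G_a(z_*)<\infty\}.$$
Let $\Sigma$ be the semigroup generated by the positive matrices in the support of the law of $M$, and let $\spr(A)$ be the spectral radius of $A$. The environment is called \emph{non-arithmetic} if $\{\log\spr(A):A\in\Sigma\}$ is not contained in $r\Z$ for any $r>0$.

\begin{theo}\label{thtail}
Under Assumption \ref{ext}, $\alpha$ is finite. Assume moreover that $(H_b)$ holds for some $b>\alpha$ and that the environment is non-arithmetic. Then $\alpha>0$, and for every $z\in\CC$ there is $C_z\in(0,\infty)$ such that
$$\P_z(0<W\leq x)\sim C_z\,x^{\alpha}\qquad(x\to0).$$
\end{theo}

Non-arithmeticity excludes the periodic factors known from the Galton--Watson case. The regimes found for $\P(Z_n=j)$ in \cite{BB14} have no counterpart here. For $d=1$, no negative moment of $m$ is required, so the theorem also covers cases where $\varrho=0$.

Our last result separates the environmental and the demographic contributions to the two exponents when $d=1$. Let $q_n$ be the extinction probability, given $\EE$, of the progeny of one individual of generation $n$. Let $\mathcal M$ be the set of stationary ergodic laws $\nu$ of $\EE$ under which $m$ and $1/p$ are bounded, and whose specific relative entropy $h(\nu)$ with respect to $\P$ is finite. Put $\chi(\nu):=-\E_\nu[\log f_1'(q_1)]$.

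\begin{cor}\label{corvar}
Let $d=1$ and $\P(Q(0)>0,Q(1)>0)>0$. Then
$$\varrho=\inf_{\nu\in\mathcal M}\big\{h(\nu)+\chi(\nu)\big\}.$$
If $(H_b)$ holds for some $b>\alpha$, then
$$\alpha=\inf\Big\{\frac{h(\nu)+\chi(\nu)}{\E_\nu[X]}\ :\ \nu\in\mathcal M,\ \E_\nu[X]>0\Big\}.$$
\end{cor}

Formulas of this kind, which add an entropy to a quenched rate, are known for random walks in random environment \cite{CGZ}.

\section{Preliminaries on large populations}\label{prelim}
This section only uses Assumption \ref{super}. The letters $C$ and $c$ denote positive constants which may change from line to line. Inequalities between vectors are coordinatewise.

\begin{lemma}\label{lln}
For fixed $n$, the event $\mathcal L_n:=\{\frac12Z_0M_{0,k}\leq Z_k\leq2Z_0M_{0,k}\text{ for }1\leq k\leq n\}$ satisfies $\P_z(\mathcal L_n)\to1$ as $|z|\to\infty$.
\end{lemma}
\begin{proof}
Given $\EE$, $Z_k-zM_{0,k}$ is a sum of $|z|$ independent centered vectors with at most $d$ different laws. So it is $o(|z|)$ in probability, while each coordinate of $zM_{0,k}$ is at least $|z|\min M_{0,k}$. We conclude by dominated convergence.
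\end{proof}

Let $\mathcal R_k:=\{z:2^k\leq|z|<2^{k+1}\}$ for $k\geq0$, and $T(x):=\inf\{n\geq0:|Z_n|\geq x\}$.

\begin{lemma}\label{green}
(i) We have $c_0:=\inf_{z\neq0}\P_z(\Sv)>0$ and $\Gamma:=\sup_{z,k}\sum_{n\geq0}\P_z(Z_n\in\mathcal R_k)<\infty$. In particular, $|Z_n|\to\infty$ a.s.\ on $\Sv$.

(ii) As $K\to\infty$, $\P_z(T(x)<\infty,|Z_{T(x)}|>Kx)\to0$ uniformly in $1\leq|z|\leq x$.

(iii) If $B_0$ is large enough, then for all $x\geq B_0$ and $1\leq|z|\leq x$,
$$\P_z\big(T(x)<\infty,\ Z_{T(x)+1}\in[x/B_0,B_0x]^d\big)\geq c_0/4.$$
\end{lemma}
\begin{proof}
(i) Let $\iota_L$ be the smallest row sum of $M_{0,L}$ and $\pi_L:=p_1\cdots p_L\leq\iota_L$. Since $\iota_L\geq\min M_1\,\|M_{1,L}\|$, we have $\frac1L\log\iota_L\to\gamma$ a.s. By Fatou's lemma applied to $\frac1L\log(\iota_L/\pi_L)$, we can fix $L$ with $\E[\log(\iota_L/2)]>0$.

Put $\xi:=\log((|Z_L|\vee1)/|Z_0|)$. For $u>0$, the event $\{\xi<-u\}$ requires $|Z_0|>e^u$. Given $\EE$, $|Z_L|$ dominates a binomial variable with parameters $|Z_0|$ and $\pi_L$. Chernoff's bound gives
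$$\sup_{z\neq0}\P_z(\xi<-u)\leq\P(\pi_L<2e^{-u/2})+\exp(-e^{u/2}/4),$$
which is integrable over $u>0$. Let $\xi_N$ have the distribution function $F_N(u):=\sup_{|z|\geq N}\P_z(\xi<u)$. By Lemma \ref{lln}, $\lim_NF_N(u)\leq\P(\log(\iota_L/2)<u)$. So $\E[\xi_N]>0$ for all large $N$, and we fix such an $N\geq2$.

As long as $|Z_{jL}|\geq N$, the increments of $\log(|Z_{jL}|\vee1)$ dominate i.i.d.\ copies of $\xi_N$. Hence
$$\inf_{|z|\geq N}\P_z\big(|Z_{jL}|\geq|z|e^{cj}\text{ for all }j\big)>0$$
for some $c>0$. Each of the finitely many other nonzero states leads to $\{|Z_{jL}|\geq N\}$ for some $j$, because $\E[|Z_n|\,|\,\EE]\to\infty$. So there are $j_0$ and $c'>0$, independent of $k$ and of $z\in\mathcal R_k$, such that
$$\P_z\big(\Sv,\ Z_{jL}\notin\mathcal R_k\text{ for all }j\geq j_0\big)\geq c'.$$
Thus $c_0\geq c'$. Considering each residue class of times modulo $j_0L$, we get $\Gamma\leq j_0L/c'$.

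(ii) We sum over the state preceding the passage and apply Markov's inequality given the environment. For $K\geq1$, this bounds the probability by $\Gamma\sum_{j\geq0}\E[\min(1,2^{1-j}\|M\|/K)]$. The sum tends to $0$ because $\E[\log^+\|M\|]<\infty$.

(iii) For large $K$, we have $T(x)<\infty$ and $|Z_{T(x)}|\in[x,Kx]$ with probability at least $c_0/2$. It remains to apply Lemma \ref{lln} to the next generation.
\end{proof}

\section{Proof of Theorem \ref{thLD}: lower large deviations}\label{secLD}
In this section and the next, Assumption \ref{ext} holds and $B_0\geq\max(2,|z_*|)$.

\subsection{The cost of a return}
\begin{lemma}\label{cycle}
Let $x\geq|z_*|$ and $n\geq0$. If $\P_y(1\leq|Z_t|\leq x\text{ for some }t\geq n)\geq u\geq0$ whenever $1\leq|y|\leq x$, then $u\leq e^{-\varrho n}$.
\end{lemma}
\begin{proof}
We may assume $\varrho>0$. The strong Markov property and (\ref{fekete}) give
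$$u^j\leq\sum_{t\geq jn}\P_{z_*}(1\leq|Z_t|\leq x)\leq C(x)e^{-\varrho jn}.$$
Take the $j$-th root and let $j\to\infty$.
\end{proof}

We also use that for $\eta z\leq z'\leq z$,
\begin{equation}\label{sub}
\P_{z'}(1\leq|Z_n|\leq x)\geq\eta\,\P_z(1\leq|Z_n|\leq x).
\end{equation}
Indeed, for each $i$, keep a uniformly chosen subset of $z_i'$ of the $z_i$ ancestors of type $i$. This can only reduce $|Z_n|$, and a given surviving ancestor is kept with probability at least $\eta$.

Call $z\neq0$ \emph{$B$-balanced} if $\min_iz_i\geq|z|/B$. The point of the next lemma is that its constant does not depend on the size of $z$.

\begin{lemma}\label{key}
For every $B\geq1$ there are $\eta\in(0,1)$ and $C$ such that, for all $B$-balanced $z$ and all $n$,
$$\P_z(1\leq|Z_n|\leq\eta|z|)\leq Ce^{-\varrho n}.$$
\end{lemma}
\begin{proof}
Let $\eta:=1/(BB_0^2)$ and $x:=B_0\eta|z|$. We may assume $\eta|z|\geq1$, so that $x\geq B_0$. Every $z'\in[x/B_0,B_0x]^d$ satisfies $\eta z\leq z'\leq z$. From a state $y$ with $1\leq|y|\leq x$, let the process enter this cube as in Lemma \ref{green} (iii), and then apply (\ref{sub}). This shows that Lemma \ref{cycle} applies with $u=(c_0\eta/4)\,\P_z(1\leq|Z_n|\leq x)$.
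\end{proof}

\subsection{The upper bound}
\begin{lemma}\label{upper}
Let $0<\beta\leq\varrho$ and $\lambda\geq0$ satisfy $\Lambda(u)\geq\beta-\lambda u$ for all $u\geq0$. For $z\in\CC$ and $0<\eps<\beta/2$, there is $C$ such that
$$\P_z(1\leq|Z_n|\leq x)\leq Cx^{\lambda+\eps}e^{-(\beta-2\eps)n}\qquad(x\geq1,\ n\geq0).$$
\end{lemma}
\begin{proof}
By the definition of $\Lambda$,
\begin{equation}\label{envbound}
\P(\|M_{0,n}\|\leq x)\leq x^\lambda e^{-\beta n}\qquad(x\geq1,\ n\geq0).
\end{equation}
Let $\delta:=e^{-\beta}/2$. Call generation $k$ \emph{good} if $4d\max M_k\leq B\min M_k$, where $B$ is so large that this has probability at least $1-\delta$. Take $\eta$ from Lemma \ref{key}. For $K>1$ and $r\geq1$, let
$$\mathcal U_r:=\{y: y\text{ is $B$-balanced and }|y|>Kr\},\qquad\mathcal V_r:=\{y:|y|>\eta r\}\setminus\mathcal U_r.$$
The constants $C_1,C_2,C_3$ below do not depend on $K$.

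\emph{Step 1.} We show that there is $r_0=r_0(K)$ such that, for $r\geq r_0$,
\begin{equation}\label{window}
v_n:=\sup_{y\in\mathcal V_r}\P_y(Z_0,\dots,Z_n\in\mathcal V_r)\leq C_1K^\lambda e^{-(\beta-\eps)n}\qquad(n\geq0).
\end{equation}
On $\mathcal L_n$, $Z_k$ is $B$-balanced for every good $k\leq n$. Let $i\leq j$ be the first and last good generations in $[1,n]$, if there are any. If $\mathcal L_n$ holds and $Z_i,Z_j\in\mathcal V_r$, then
$$Kr\geq|Z_j|\geq\tfrac14|Z_iM_{i,j}|\geq\frac{\eta r}{4B}\|M_{i,j}\|.$$
By (\ref{envbound}) and independence, $\P_y(\mathcal L_n;\,Z_0,\dots,Z_n\in\mathcal V_r)$ is at most
$$\delta^n+\sum_{1\leq i\leq j\leq n}\delta^{i-1+n-j}(4BK/\eta)^\lambda e^{-\beta(j-i)}\leq\tfrac12C_1K^\lambda e^{-\beta n}.$$
Choose $L$ with $C_1K^\lambda\leq e^{\eps L}$. By Lemma \ref{lln}, for large $r$ we have $v_n\leq C_1K^\lambda e^{-\beta n}$ for all $n\leq L$. In particular $v_L\leq e^{-(\beta-\eps)L}$. As $(v_n)$ is submultiplicative, (\ref{window}) follows.

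\emph{Step 2.} Let $y$ be $B$-balanced with $r:=|y|\geq r_0$, and let $T$ be the hitting time of $\mathcal U_r$. We decompose according to the last time $t\leq n$ with $|Z_t|\leq\eta r$, if there is one. With $v_{-1}:=1$, Lemma \ref{key} gives
\begin{equation}\label{climb}
\P_y(T>n,Z_n\neq0)\leq v_n+C\sum_{t=1}^ne^{-\varrho t}v_{n-t-1}\leq C_2K^\lambda e^{-(\beta-\eps)n}.
\end{equation}
Put $\beta':=\beta-2\eps$. It follows that $\E_y[e^{\beta'T};T<\infty]\leq C_3K^\lambda$. We now fix $K$ with $C_3\leq K^\eps$.

\emph{Step 3.} We may assume $\eta r_0\geq|z|$. Let $T_0$ be the hitting time of $\mathcal U_{r_0}$. The same decomposition, with (\ref{fekete}) in place of Lemma \ref{key}, gives $\P_z(T_0>n,Z_n\neq0)\leq Ce^{-(\beta-\eps)n}$. Let $T_{j+1}$ be the first time after $T_j$ at which $Z$ is in $\mathcal U_{|Z_{T_j}|}$. Then $|Z_{T_j}|\geq K^j$, and by Step 2,
$$\E_z[e^{\beta'T_j};T_j<\infty]\leq CK^{j(\lambda+\eps)}.$$
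Let $J$ be the smallest integer with $\eta K^J\geq x$. On $\{1\leq|Z_n|\leq x\}$, either $n<T_0$, or $T_j\leq n<T_{j+1}$ for some $j<J$, or $T_J\leq n$ and $|Z_n|\leq\eta|Z_{T_J}|$. We apply (\ref{climb}) at time $T_j$ in the second case, and Lemma \ref{key} at time $T_J$ in the third. This gives
$$\P_z(1\leq|Z_n|\leq x)\leq Ce^{-\beta'n}\sum_{j=0}^JK^{j(\lambda+\eps)}\leq Cx^{\lambda+\eps}e^{-\beta'n}.\qedhere$$
\end{proof}

\subsection{The lower bound and the end of the proof}
\begin{lemma}\label{lower}
Let $u>0$ with $\Lambda(u)<\infty$, and let $\eps>0$. Then for all large $n$,
$$\P_{z_*}\big(1\leq|Z_n|\leq Ce^{(u+\eps)n}\big)\geq c\,e^{-(\Lambda(u)+\eps)n}.$$
\end{lemma}
\begin{proof}
Choose $L$ with $\pi:=\P(\|M_{0,L}\|\leq e^{uL})\geq e^{-(\Lambda(u)+\eps/2)L}$. This remains true for multiples of $L$, so we may assume $e^{\eps L/2}\geq2$ and $\P(\iota_L\geq2)>1/2$. By Lemma \ref{lln}, there are $K$ and $N$ such that, for $|y|\geq N$,
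$$\P_y\big(|y|/K\leq|Z_L|\leq e^{(u+\eps)L}|y|\big)\geq\pi/2,\qquad\P_y\big(|y|\leq|Z_L|\leq K|y|\big)\geq1/2,$$
and $\P_y(1\leq|Z_k|\leq K|y|)\geq1/2$ for $k<L$.

Go from $z_*$ to a fixed state $y$ with $|y|\geq N$. In each following block of $L$ generations, require the first event if the current size is at least $KN$, and the second one otherwise. With probability at least $(\pi/2)^j$, the size after $j$ blocks lies between $N$ and $\max(|y|,K^2N)e^{(u+\eps)jL}$. The third bound handles the last incomplete block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLD}]
Like $\Lambda$, the function $I$ is convex and nonincreasing. Also $I\leq\min(\varrho,\Lambda)$, so $I$ is finite and continuous on $(0,\infty)$.

Let $0<\theta'<\theta$ and $0\leq t<1$. Require $Z_{\lfloor tn\rfloor+2}=z_*$, and then apply Lemma \ref{lower} with $u=\theta'/(1-t)$ and $\eps$ small. Optimizing in $t$ shows that the lower limit is at least $-I(\theta')$. We let $\theta'\uparrow\theta$.

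For the upper limit we may assume $I(\theta)>0$. Let $u\mapsto\beta-\lambda u$ be a supporting line of $I$ at $\theta$. Then $\lambda\geq0$ and $0<\beta\leq\varrho$, and the line lies below $\Lambda$ on $[0,\infty)$. We apply Lemma \ref{upper} with $x=e^{\theta n}$ and let $\eps\to0$.
\end{proof}

\section{Proof of Proposition \ref{proprho}}\label{secrho}
\emph{(i) Sufficiency.} We take $L$, $\xi$ and $N>|z_*|$ from the proof of Lemma \ref{green}. By the Markov property, the hypothesis also holds with $Z_L$ in place of $Z_1$. So for $|z|\geq N$, the variable $\xi1_{Z_L\neq0}\geq\xi$ dominates a variable with distribution function $\min(F_N(u),Ce^{su})$. The latter has a positive mean and an exponential left tail. Hence, for some $\lambda>0$ and $r<1$,
$$\E_z\big[|Z_L|^{-\lambda};Z_L\neq0\big]\leq r|z|^{-\lambda}\qquad(|z|\geq N).$$
The return time $\tau$ of the chain $(Z_{jL})_j$ to $F:=\{1\leq|y|<N\}$ therefore satisfies $\P_y(\tau=j)\leq N^\lambda r^{j-1}$. So the matrix $(\E_y[t^\tau;\tau<\infty,Z_{\tau L}=y'])_{y,y'\in F}$ is finite and continuous near $t=1$. By Lemma \ref{green} (i), its spectral radius is less than $1$ at $t=1$, and thus also for some $t>1$. Then $\sum_jt^j\P_{z_*}(Z_{jL}=z_*)<\infty$, which gives $\varrho>0$.

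\emph{Necessity for $d=1$.} Let $\varrho>0$. It suffices to show that
$$\P_k(1\leq Z_1\leq x)\leq C(x/k)^{\varrho/(2\gamma)}\qquad(1\leq x\leq k),$$
and we may assume that $x\geq B_0$ and that $k/x$ is large. Let $n:=\lfloor\log(k/(B_0x))/(2\gamma)\rfloor$. For $1\leq y\leq x$, Doob's inequality for $(W_t)$ gives
$$\P_y\big(T(k/B_0)\leq n\big)\leq\P\big(\max_{t\leq n}S_t>3\gamma n/2\big)+e^{-\gamma n/2}\leq c_0/8.$$
By Lemma \ref{green} (iii), the process visits $[k/B_0^2,k]$ after time $n$ with probability at least $c_0/8$. Then (\ref{sub}) and Lemma \ref{cycle} give $(c_0/8)B_0^{-2}\,\P_k(1\leq Z_1\leq x)\leq e^{-\varrho n}$, as required.

\emph{(ii)} Let $|z|\to\infty$ in Lemma \ref{key}, with $B=d$. By Lemma \ref{lln}, we get $\P(\|M_{0,n}\|\leq\eta/2)\leq Ce^{-\varrho n}$ for all $n$. By supermultiplicativity, $\Lambda(u)\geq\varrho$ for every $u<0$. If $\Lambda$ is finite at some $u<0$, it is continuous at $0$, and $\varrho\leq\Lambda(0)$. For $d=1$, the only remaining case is $X\geq0$ a.s., where $\varrho\leq\Lambda(0)=-\log\P(X=0)$ is \cite[Proposition 2.2 (ii)]{BB14}. Finally, comparing $1-t$ with $\sqrt\theta$ gives
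$$\varrho\geq I(\theta)\geq\min\big\{(1-\sqrt\theta)\varrho,\ \Lambda(\sqrt\theta)\big\},$$
so $I(0+)=\varrho$.\qed

\section{Proof of Theorem \ref{thharm}: harmonic moments}\label{secharm}
\subsection{Excursions above a high level}
We measure the relative deficit of generation $k$ by
$$\Delta_k:=|(Z_{k-1}M_k-Z_k)^+|/|Z_k|,$$
with $\Delta_k:=0$ if $Z_k=0$. Put $w_k:=(1+\Delta_k)^a-1$ and $v_k:=D_k^{a+1}$.

\begin{lemma}\label{kato}
Under $(H_a)$, $\ \sum_{k\geq0}\sup_{z\in\mathcal R_k}\E_z[v_1w_1]<\infty$.
\end{lemma}
\begin{proof}
We condition on $Q_1=Q$ and write $\mathsf E$ for the conditional expectation. Constants depend only on $a$ and $d$. Let $K_i$ be the number of ancestors of type $i$ who have children. It is binomial with mean $\mu_i:=z_ip^i$. Put $K:=\sum_iK_i$ and $\mu:=\sum_i\mu_i$. With $r_i:=\mu|m^i|/|zM|\in[1/D,D]$, we can write
$$V:=\frac{Z_1}{|zM|}=\frac1\mu\sum_ir_iK_i\zeta^i_{K_i},\qquad\bar V:=\frac{zM}{|zM|}=\frac1\mu\sum_ir_i\mu_i\zeta^i_\infty,$$
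where the averages are independent of the $K_i$.

Suppose $K\geq1$. Then $\Delta_1\leq\min(1,|V-\bar V|)/|V|$. Distinguishing whether $|V|\geq1/2$ or not, we get $w_1\leq C\min(1,|V-\bar V|)(1+|V|^{-a})$. If $j$ is a type for which $K_j$ is maximal, then $|V|\geq K|\zeta^j_{K_j}|/(dD\mu)$. Thus
$$w_1\leq CD^a\big(1+(\mu/K)^a\big)\big(\min(1,|V-\bar V|)+\psi(|\zeta^j_{K_j}|)\big).$$

If $\mu<1$, this gives $\mathsf E[w_1]\leq CD^a(1+\omega(1))\mu$, because $\{K\geq1\}$ has probability at most $\mu$. Let $\mu\geq1$. By Chernoff's bound, the event $\{1\leq K<\mu/2\}$ contributes at most $CD^a\mu^ae^{-\mu/8}(1+\omega(1))$. On $\{K\geq\mu/2\}$, the term with $\psi$ contributes at most $CD^a\omega(\lceil\mu/2d\rceil)$. Finally, $K_i\omega(K_i)\leq\sqrt\mu\,\omega(1)+K_i\omega(\lceil\sqrt\mu\rceil)$, so that
$$\mathsf E|V-\bar V|\leq\frac D\mu\sum_i\mathsf E\big[|K_i-\mu_i|+K_i\omega(K_i)\big]\leq CD\Big(\frac{1+\omega(1)}{\sqrt\mu}+\omega(\lceil\sqrt\mu\rceil)\Big).$$
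Altogether, $\mathsf E[w_1]\leq CD^{a+1}g(\mu)$, where
$$g(\mu):=(1+\omega(1))\min(\mu,\mu^{-1/2})+\omega(\lceil\sqrt\mu\rceil)1_{\mu\geq1}.$$

The suprema of $g$ over the intervals $[2^l,2^{l+1})$, $l\in\Z$, add up to at most $C(1+\sum_k\omega(2^k))$. For $z\in\mathcal R_k$ we have $\mu\in[2^kp,2^{k+1}pD]$, and each dyadic interval meets at most $3+\log_2D\leq3D$ of these ranges. Hence
$$\sum_{k}\sup_{z\in\mathcal R_k}\mathsf E[v_1w_1]\leq CD^{2a+3}\Big(1+\sum_k\omega(2^k)\Big),$$
and we integrate over $Q$.
\end{proof}

Define a column vector $Y$ by $Y:=0$ outside $\Sv$ and
$$Y:=\frac{U_0}{W\,Z_0U_0}=\lim_{n\to\infty}\frac{M_{0,n}U_n}{Z_nU_n}\in(0,\infty]^d\quad\text{on }\Sv.$$
If $Y^{(n)}$ is the same function of the process shifted by $n$ generations, then
\begin{equation}\label{Y}
Z_0Y=1/W\ \text{ on }\Sv,\qquad Y=M_{0,n}Y^{(n)}.
\end{equation}
The next proof adapts the argument of Khas'minskii's lemma \cite{Kh}.

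\begin{lemma}\label{gauge}
Assume $(H_a)$ and let $\tau:=\inf\{n\geq1:1\leq|Z_n|\leq N\}$. If $N$ is large enough, then for all $z\neq0$,
$$\E_z\big[\|M_{0,\tau}\|^a;\tau<\infty\big]+\E_z\big[|Y|^a;\tau=\infty\big]<\infty.$$
In particular, $W>0$ a.s.\ on $\Sv$.
\end{lemma}
\begin{proof}
Let $u$ be a positive column with $\max u\leq D_{k+1}\min u$. If $Z_k\neq0$, then
$$\Big(\frac{Z_{k-1}M_ku}{Z_ku}\Big)^a\leq(1+D_{k+1}\Delta_k)^a\leq1+w_kv_{k+1}.$$
The second inequality follows by comparing derivatives in $\Delta_k$. We multiply these bounds over $k\leq\tau$, with $u=M_{k,\tau}\one$ if $\tau<\infty$, and with $u=U_k$ on $\Sv\cap\{\tau=\infty\}$. The left-hand sides telescope. For $k=0$, both choices satisfy $|u|\leq dD_1\,zu$. Put $w_k':=w_k1_{|Z_{k-1}|>N}$. Then both integrands of the lemma are at most
$$(dN)^a\,v_1(1+w_1)\cdot v_2\prod_{k\geq2}(1+w_k'v_{k+1}).$$
By the Markov property at time $1$ and Lemma \ref{kato}, it suffices to bound the nondecreasing sequence
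$$s_n:=\sup_z\E_z\Big[v_1\prod_{k=1}^n(1+w_k'v_{k+1})\Big].$$
We use the identity $\prod_{k\leq n}(1+x_k)=1+\sum_{j\leq n}x_j\prod_{j<k\leq n}(1+x_k)$ and the Markov property at time $j$. With Lemma \ref{green} (i), this gives
$$s_n\leq\E[v_1]+s_{n-1}\sup_z\sum_{j\geq1}\E_z[v_1w_j']\leq\E[v_1]+s_{n-1}(1+\Gamma\,\E[v_1])\,\delta_N,$$
where $\delta_N$ is the sum of the terms with $2^{k+1}>N$ in Lemma \ref{kato}. For large $N$, the coefficient of $s_{n-1}$ is at most $1/2$. Then $s_n\leq2\E[v_1]$ by induction. The last claim follows from (\ref{Y}), since $\{1\leq|y|\leq N\}$ is visited finitely often.
\end{proof}

\subsection{Proof of Theorem \ref{thharm} (i)}
Assume that $G_a(y)<\infty$ for all reachable $y$. Take $N\geq|z|$ as in Lemma \ref{gauge}, and let $F$ be the finite set of reachable states with $1\leq|y|\leq N$. Consider a path from $y_0=z$ which ends in $F$. Cut it at its last visit to $y_0$, then at its next visit to $F$, say in $y_1$, then at its last visit to $y_1$, and so on. The states $y_i$ are distinct. So the path consists of at most $\#F$ loops, separated by excursions of the kind treated in Lemma \ref{gauge}. By submultiplicativity,
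$$g:=\sum_{n\geq0}\E_z[\|M_{0,n}\|^a;Z_n\in F]<\infty.$$
Decomposing at the last visit to $F$ and using (\ref{Y}), we get
$$\E_z[W^{-a};\Sv]\leq|z|^a\,g\,\max_{y\in F}\E_y[|Y|^a;\tau=\infty]<\infty.$$

The converse does not use $(H_a)$. Let $\E_z[W^{-a};\Sv]<\infty$ and let $y$ be reachable. We may assume that it is reachable in $n\geq1$ steps, since otherwise $G_a(y)$ has a single nonzero term. By (\ref{Y}),
$$\E_z[W^{-a};\Sv]\geq\E_z[(\min M_{0,n})^a;Z_n=y]\ \E_y[|Y|^a],$$
so $\E_y[|Y|^a]<\infty$. Decomposing at the last visit to $y$ gives
$$\E_y[|Y|^a]\geq G_a(y)\,\E_y[(\min Y)^a;\sigma=\infty].$$
The last factor is positive, since $\P_y(\Sv,\sigma=\infty)>0$ by Lemma \ref{green} (i).\qed

\subsection{Proof of Theorem \ref{thharm} (ii)}
For $d=1$, $G_a(y)$ is the geometric series with ratio $\E_y[e^{aS_\sigma};\sigma<\infty]$. For $y=1$, this ratio is at least $\E[Q(1)m^a]$. If extinction is impossible, it equals $\E[Q(1)^ym^a]$ for every $y$.

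If extinction is possible, the same formula holds for $y\notin\CC$. Indeed, a transition made with $Q(0)>0$ is also possible from every larger state. As $\CC$ is unbounded, such a transition ends in $\CC\cup\{0\}$. So a loop at $y\notin\CC$ is nondecreasing, hence constant.

The last two conditions in (ii) thus say that $G_a(y)<\infty$ for all $y$ reachable from $1$. It only remains to deduce (\ref{series}) from $\E_1[W^{-a};\Sv]<\infty$, which we now assume.

Jensen's inequality and $\E_y[W]\leq1$ give
\begin{equation}\label{jensen}
\E_y[W^{-a};\Sv]\geq c_0^{1+a}\qquad(y\geq1).
\end{equation}
Let $g(y):=\E_y[W_1^{-a};0<W_1<1/2]$. Since $0<W<\infty$ on $\Sv$, there are $n_0$ and $C$ such that the event
$$\Omega_0:=\Sv\cap\{\sup_nW_n\leq C\}\cap\{W_{n+1}\geq W_n/2\text{ for all }n\geq n_0\}$$
has positive probability. Put $u(y):=\sum_{n\geq n_0}\P_1(Z_n=y,\Omega_0)$. We decompose according to the first $n\geq n_0$ with $W_{n+1}<W_n/2$ and use (\ref{jensen}):
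\begin{align}
\E_1[W^{-a};\Sv]&\geq c\sum_{n\geq n_0}\E_1\big[W_n^{-a}g(Z_n);\,Z_n>0,\ W_{j+1}\geq W_j/2\text{ for }n_0\leq j<n\big]\nonumber\\
&\geq c\sum_{y\geq1}g(y)u(y).\label{drop}
\end{align}
By Lemma \ref{green} (ii), there are $L,x_0\geq2$ such that $\sum_{x/L\leq y\leq x}u(y)\geq\P_1(\Omega_0)/2$ for all $x\geq x_0$.

Let $g_Q(y)$ be defined like $g(y)$, conditionally on $Q_1=Q$. Let $y\in J_k:=[2^{k-1}/(Lp),2^{k-1}/p]$ with $k\geq0$. The number $K$ of ancestors having children is binomial with mean $\mu=yp\in[2^{k-1}/L,2^{k-1}]$. It is positive with probability at least $1-e^{-1/(2L)}$. Given that it is positive, $K-1$ has mean at most $\mu$. Hence $1\leq K\leq2^k$ with probability at least $c$, and on this event $W_1=K\zeta_K/\mu\leq2L\zeta_K$. The function $\phi(t):=(t^{-a}-(4L)^a)^+$ is convex and vanishes for $t\geq1/(4L)$. Therefore
$$g_Q(y)\geq c\,\E[\phi(\zeta_{2^k})\,|\,Q]\qquad(y\in J_k).$$
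Each $y$ belongs to at most $1+\log_2L$ intervals $J_k$. We sum against $u(y)$ and integrate over $Q$. By (\ref{drop}),
$$\sum_{k\geq0}\E\big[\phi(\zeta_{2^k});\,2^{k-1}\geq px_0\big]<\infty.$$

The complementary event $\{2^{k-1}<px_0\}$ is possible for finitely many $k$ only, and it implies $p>1/(2x_0)$. Each of these $k$ contributes at most
$$C\,\E[p^{1+a}\zeta_1^{-a}]=C\,\E_1[W_1^{-a};Z_1>0],$$
which is finite by (\ref{jensen}). So $\sum_k\E[\phi(\zeta_{2^k})]<\infty$. Finally, $\psi(t)\leq\phi(t)+C|t-1|$ and $\E[\zeta_1\log^+\zeta_1]\leq\E_1[Z_1\log^+(Z_1)/m_1]<\infty$. Thus (\ref{llogl}) yields (\ref{series}).\qed

\section{Proof of Theorem \ref{thtail}: the left tail of $W$}\label{sectail}
We apply (\ref{Y}) at the returns to a finite set. This leads to a renewal problem for products of positive matrices, as in Kesten \cite{Kesten}. We solve it with transfer operators and the Wiener--Ikehara theorem, in the manner of \cite{PP}.

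First, $\min M_{0,n}\geq\min M_1\,\|M_{1,n-1}\|\min M_n$ tends to infinity in probability. By (\ref{reset}), there is $n$ such that $\pi:=\P_{z_*}(Z_n=z_*,\min M_{0,n}\geq2)>0$. Then $G_a(z_*)\geq\sum_j(2^a\pi)^j$, so $\alpha<\infty$. From now on, all the hypotheses of the theorem hold.

\subsection{Returns to a finite set}
Take $N$ as in Lemma \ref{gauge} with exponent $b$, and let $F:=\{y\in\CC:|y|\leq N\}$. We choose $N$ so large that $F$ contains $z$ and two possible loops at $z_*$, of lengths $2$ and $3$. Let $\tau_1<\tau_2<\dots$ be the return times to $F$, and
$$\mu_n^{y,y'}(dA):=\P_y(\tau_n<\infty,Z_{\tau_n}=y',M_{0,\tau_n}\in dA),\qquad u_n(s):=\sum_{y,y'\in F}\int\|A\|^s\mu_n^{y,y'}(dA).$$
The chain observed on $F$ is irreducible and aperiodic, so there is $l$ such that no $\mu_l^{y,y'}$ vanishes. Let $0\leq s\leq b$. By Lemma \ref{gauge} and (\ref{sandwich}), we have $u_{n+k}\leq u_nu_k<\infty$ and $u_{n+l+k}\geq c\,u_nu_k$. Fekete's lemma gives $\kappa(s)\in(0,\infty)$ with
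\begin{equation}\label{un}
\kappa(s)^n\leq u_n(s)\leq C\kappa(s)^n.
\end{equation}
Thus $G_s(z_*)<\infty$ if and only if $\sum_nu_n(s)<\infty$, that is, if and only if $\kappa(s)<1$. In particular $\kappa(0)<1$ by Lemma \ref{green}. Since $\log\kappa$ is convex and finite on $[0,b]$ and $b>\alpha$, we get $\alpha>0$, $\kappa<1$ on $[0,\alpha)$, and $\kappa(\alpha)=1$. Moreover, the left derivative of $\kappa$ at $\alpha$ is positive.

Let $\mathbb S$ be the simplex of nonnegative rows with $|x|=1$. Put $x\cdot A:=xA/|xA|$, and let $\diam(A)$ be the diameter of $\mathbb S\cdot A$. Fix $\eps:=\min(1,\alpha)/2$.

\begin{lemma}\label{contract}
As $j\to\infty$, $\ \sum_{y,y'}\int\|A\|^\alpha\diam(A)^\eps\,\mu_{jl}^{y,y'}(dA)\to0$.
\end{lemma}
\begin{proof}
Give $(y_0,\dots,y_j,A_1,\dots,A_j)$ the probability law
$$u_{jl}(\alpha)^{-1}\|A_1\cdots A_j\|^\alpha\prod_{i=1}^j\mu_l^{y_{i-1},y_i}(dA_i).$$
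By (\ref{sandwich}), the law of $A_i$ given all other variables is bounded below by the nonzero measure $(\min A)^\alpha\mu_l^{y_{i-1},y_i}(dA)/u_l(\alpha)$. So the conditional mean of $\mathsf c(A_i)^\eps$ is at most some $r<1$, independent of $i$ and $j$. Since $\diam(A_1\cdots A_j)\leq C\prod_i\mathsf c(A_i)$, the sum is at most $Cu_{jl}(\alpha)r^j\leq Cr^j$.
\end{proof}

\subsection{The transfer operators}
Let $\mathcal B$ be the Banach space of complex functions on $F\times\mathbb S$ which are $\eps$-H\"older in the second variable. Its norm is $\|\varphi\|_\infty+[\varphi]$, where $[\varphi]$ is the H\"older constant. For $\eps<\Re s<b$, put
$$\T_s\varphi(y,x):=\sum_{y'\in F}\int|xA|^s\varphi(y',x\cdot A)\,\mu_1^{y,y'}(dA),\qquad g_s(y,x):=\E_y[(xY)^s;\Sv,\tau_1=\infty].$$
The power $\T_s^n$ is given by the same formula with $\mu_n$. If $e_i$ are the unit rows, then
$$x\cdot A-x'\cdot A=\frac1{|xA|}\sum_i(x_i-x_i')\,|e_iA|\,(e_i\cdot A-x'\cdot A),$$
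so $|x\cdot A-x'\cdot A|\leq\diam(A)\|A\|\,|x-x'|/|xA|$. Also $|t^s-t'^s|\leq(|s|/\eps)R^{\Re s-\eps}|t-t'|^\eps$ for $t,t'\in[0,R]$. Hence $\|\T_s^n\varphi\|_\infty\leq u_n(\Re s)\|\varphi\|_\infty$ and
\begin{equation}\label{DF}
[\T_s^n\varphi]\leq[\varphi]\sum_{y,y'}\int\|A\|^{\Re s}\diam(A)^\eps\mu_n^{y,y'}(dA)+\frac{|s|}\eps\,u_n(\Re s)\|\varphi\|_\infty .
\end{equation}
In the same way, Lemma \ref{gauge} shows that $g_s\in\mathcal B$. Both $\T_s$ and $g_s$ are locally bounded in norm, and their pointwise values are analytic in $s$. So they are analytic in norm.

For $\eps<\Re s<\alpha$, the spectral radius of $\T_s$ is at most $\kappa(\Re s)<1$. Decomposing at the last visit to $F$ and using (\ref{Y}), we obtain for such $s$
\begin{equation}\label{mellin}
\E_z[W^{-s};\Sv]=|z|^s\sum_{n\geq0}\T_s^ng_s(z,z/|z|)=|z|^s\,(1-\T_s)^{-1}g_s(z,z/|z|).
\end{equation}

\begin{lemma}\label{pole}
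There is $c_z>0$ such that $\E_z[W^{-s};\Sv]-c_z/(\alpha-s)$ extends analytically to a neighborhood of the line $\Re s=\alpha$.
\end{lemma}
\begin{proof}
Let $\Re s=\alpha$. The powers of $\T_s$ are bounded for $\|\cdot\|_\infty$, and the unit ball of $\mathcal B$ is compact for this norm. By Lemma \ref{contract}, the coefficient of $[\varphi]$ in (\ref{DF}) is less than $1$ for some $n$. The theorem of Ionescu Tulcea and Marinescu \cite{ITM} then applies. It states that $\T_s$ is the direct sum of a diagonalizable finite-dimensional part with eigenvalues of modulus $1$ and of a part with spectral radius less than $1$.

In particular, the Ces\`aro means of $\T_\alpha^n$ converge to the spectral projection $\Pi$ on $\ker(1-\T_\alpha)$. For $n>l$, we have $\T_\alpha^n1\geq c\,u_{n-l}(\alpha)\geq c$. So $r:=\Pi1$ is a positive function with $\T_\alpha r=r$.

Suppose that $\T_{\alpha+it}\varphi=\varphi\neq0$, and let $\mathcal K$ be the compact set where $|\varphi|/r$ is maximal. For $(y,x)\in\mathcal K$, equality holds in the triangle inequality for $\T^n_{\alpha+it}\varphi(y,x)$, for every $n$. By continuity, every positive $B$ in the support of $\sum_n\mu_n^{y,z_*}$ satisfies
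\begin{equation}\label{equal}
(z_*,x\cdot B)\in\mathcal K,\qquad|xB|^{it}\,\frac\varphi r(z_*,x\cdot B)=\frac\varphi r(y,x).
\end{equation}
Fix a positive matrix $A_*$ in the support of the law of $M$ restricted to $\{Q\in\Omega_*\}$. By (\ref{reset}), we may take $B=A^kA_*$ for any $A\in\Sigma$ and $k\geq1$, whatever $y$ is. Iterating (\ref{equal}) shows that $(z_*,x_B)\in\mathcal K$, where $x_B\in\mathbb S$ is the left Perron vector of $B$. At this point, (\ref{equal}) reads $\spr(B)^{it}=1$. By the Perron--Frobenius theorem, $\spr(A^{k+1}A_*)/\spr(A^kA_*)\to\spr(A)$. So $\spr(A)^{it}=1$ for all $A\in\Sigma$, and non-arithmeticity forces $t=0$. Hence $(1-\T_s)^{-1}$ is analytic near $\alpha+it$ for $t\neq0$.

For $t=0$, we have shown that no nonzero element of $\ker(1-\T_\alpha)$ vanishes at the point $(z_*,x_B)$. So $1$ is a simple isolated eigenvalue of $\T_\alpha$. By analytic perturbation theory, near $\alpha$ the operator $(1-\T_s)^{-1}-\Pi_s/(1-\lambda(s))$ is analytic. Here the eigenvalue $\lambda(s)$ and its projection $\Pi_s$ are analytic, with $\lambda(\alpha)=1$ and $\Pi_\alpha=\Pi$.

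For real $s$ near $\alpha$, the eigenfunction $\Pi_sr$ is positive, and $c\,u_{n-l}(s)\leq\T_s^n1\leq u_n(s)$. Thus $\lambda(s)=\kappa(s)$, and $\lambda'(\alpha)>0$. By (\ref{mellin}), the claimed extension exists with
$$c_z=|z|^\alpha\,\Pi g_\alpha(z,z/|z|)/\kappa'(\alpha).$$
By Lemma \ref{green} (i), $g_\alpha(y,\cdot)>0$ for some $y\in F$. So $\T_\alpha^lg_\alpha\geq c\,r$, which gives $\Pi g_\alpha\geq c\,r$ and $c_z>0$.
\end{proof}

\subsection{End of the proof}
The Wiener--Ikehara theorem \cite[Chapter III]{Korevaar} states the following. Let $R$ be nondecreasing and zero on $(-\infty,0)$. Suppose that $\int e^{-wu}dR(u)$ converges for $\Re w>1$, and that its difference with $c/(w-1)$ extends continuously to $\Re w\geq1$. Then $R(u)\sim ce^u$ as $u\to\infty$.

We take $R(u):=\E_z[W^{-\alpha-1};e^{-u}\leq W\leq1]$. Its transform is $\E_z[W^{-s};0<W\leq1]$ with $s=\alpha+1-w$. Since $\E_z[W^{-s};W>1]$ is analytic for $\Re s>0$, Lemma \ref{pole} gives $R(u)\sim c_ze^u$. An integration by parts yields
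$$\P_z(0<W<e^{-u})=\int_{(u,\infty)}e^{-(\alpha+1)v}\,dR(v)\sim\frac{c_z}\alpha\,e^{-\alpha u}.$$
This proves the theorem, with $C_z=c_z/\alpha$.\qed

\medskip
\noindent\textbf{Remark.} Let $d=1$ and $Q(0)=0$ a.s., and suppose that $\E[Q(1)m^\alpha]=1$. Assume $(H_b)$ for some $b>\alpha$, and that $X$ is non-arithmetic on $\{Q(1)>0\}$. Decreasing $b$, we may assume $\E[Q(1)^2m^b]<1$. Then $\E_1[W^{-b};Z_1\geq2]<\infty$ by Theorem \ref{thharm} (i) and Lemma \ref{gauge}. For $0<\Re s<\alpha$,
$$\E_1[W^{-s}]=\E_1[W^{-s};Z_1\geq2]\big/\big(1-\E[Q(1)m^s]\big),$$
and the same Tauberian argument gives $\P_1(W\leq x)\sim Cx^\alpha$. This is the result of \cite{CZ} on the distribution function, without its boundedness assumptions. We do not treat densities.

\section{The single-type case: Proof of Corollary \ref{corvar}}\label{secvar}
Here we can take $z_*=1$. We use the entropy inequality in the following form. If $\Omega_n$ depends on $Q_1,\dots,Q_n$ and $\nu(\Omega_n)\geq1-\eps$ for large $n$, then $\liminf_n\frac1n\log\P(\Omega_n)\geq-h(\nu)/(1-\eps)$.

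\emph{Upper bounds on $\varrho$ and $\alpha$.} Let $\nu\in\mathcal M$ with $\chi(\nu)<\infty$. If $\E_\nu[X]\leq0$, then $\chi(\nu)\geq-\E_\nu[X]\geq0$. Moreover, the entropy inequality and Proposition \ref{proprho} (ii) give $h(\nu)\geq\Lambda(0+)\geq\varrho$.

If $\E_\nu[X]>0$, then $q_0<1$ $\nu$-a.s., since $1/p$ is bounded \cite{AK}. Choose $s\in(0,1)$ with $\nu(q_0\leq s)>1-\eps$. Note that $f_{0,n}'(q_n)=\prod_{i=1}^nf_i'(q_i)$. By the ergodic theorem, the event
$$\Omega_n:=\big\{f_{0,n}'(s)\geq e^{-n(\chi(\nu)+\eps)},\ S_n\geq n(\E_\nu[X]-\eps)\big\}$$
has $\nu$-probability at least $1-\eps$ for large $n$. Hence, for $a\geq0$,
$$\liminf_{n\to\infty}\tfrac1n\log\E_1\big[e^{aS_n}Z_ns^{Z_n-1}\big]\geq a(\E_\nu[X]-\eps)-\chi(\nu)-\eps-\frac{h(\nu)}{1-\eps}.$$
For $a=0$, the left-hand side is at most $-I(0+)=-\varrho$ by Theorem \ref{thLD}. Letting $\eps\to0$ gives $\varrho\leq h(\nu)+\chi(\nu)$.

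Now assume $(H_b)$ and let $0<a<\alpha$. The expectation on the left is at most $C\,\E_1[W_n^{-a};Z_n>0]$, which is bounded in $n$ by (\ref{jensen}) and Theorem \ref{thharm} (i). So $a\,\E_\nu[X]\leq h(\nu)+\chi(\nu)$.

\emph{Lower bounds.} Fix $a\geq0$ and $L,K\geq1$. Let $V:=e^{aS_L}f_{0,L}'(0)$ on the event that $1/f_{0,L}'(0)$ and all $m_i$ and $1/p_i$, $i\leq L$, are at most $K$. Let $V:=0$ otherwise. As $K\to\infty$, $\E[V]$ increases to $\E_1[e^{aS_L};Z_L=1]$.

Take i.i.d.\ blocks of $L$ environments with density $V/\E[V]$, and write $\widetilde\E$ for the corresponding expectation. Shifting this sequence by a uniform element of $\{0,\dots,L-1\}$ defines $\nu\in\mathcal M$. It satisfies $L\,\E_\nu[X]=\widetilde\E[S_L]$ and
$$Lh(\nu)=\widetilde\E[\log V]-\log\E[V],\qquad L\chi(\nu)=-\widetilde\E[\log f'_{0,L}(q_L)]\leq-\widetilde\E[\log f'_{0,L}(0)].$$
Therefore
$$h(\nu)+\chi(\nu)-a\,\E_\nu[X]\leq-\tfrac1L\log\E[V].$$
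For $a=0$, we let $K\to\infty$ and then $L\to\infty$. This proves the formula for $\varrho$.

Finally, let $a>\alpha$. The convex function $s\mapsto\E_1[e^{sS_\sigma};\sigma<\infty]$ is less than $1$ at $0$ and at least $1$ on $(\alpha,\infty)$. So it exceeds $1$ at $a$, and $\E_1[t^\sigma e^{aS_\sigma};\sigma<\infty]>1$ for some $t<1$. Then $\sum_nt^n\E_1[e^{aS_n};Z_n=1]=\infty$, and we can choose $L$ and $K$ with $\E[V]>1$. This gives $a\,\E_\nu[X]>h(\nu)+\chi(\nu)\geq\varrho\geq0$, so the second infimum is at most $a$.\qed

\section{Examples}\label{examples}
\paragraph{Example 1: $W$ may have no harmonic moment although everyone has at least two children.}
Let $d=1$ and $\log_2N_j:=\lceil2^{j^2}/j^2\rceil$ for $j\geq1$. With probability proportional to $2^{-j^2}$, let
$$Q(2)=1-1/N_j,\qquad Q(2+2^jN_j)=1/N_j.$$
Then $m=2+2^j$ has moments of all orders. The $L\log L$ condition holds, because $\sum_j2^{-j^2}(j+\log N_j)<\infty$. For $2^k\leq N_j/2$, we have $\zeta_{2^k}=2/m\leq2^{1-j}$ with conditional probability at least $1/2$. So the series (\ref{series}) is at least $c\sum_jj^{-2}(2^{a(j-1)}-1)=\infty$.

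By Theorem \ref{thharm} (ii), $\E_1[W^{-a}]=\infty$ for every $a>0$, although $W>0$ a.s.\ and $\E[Q(1)m^a]=0$. Thus the boundedness conditions of \cite{HL,GLM23} cannot be replaced by moments of $m$ alone, contrary to Theorem 2.1 of the preprint version of \cite{GLM23}.

\paragraph{Example 2: linear fractional laws.}
Let $d=1$, let $f$ be a.s.\ linear fractional, and assume that extinction is possible. Given $\EE$ and survival, $W$ is exponential with parameter $1-q_0$. Hence
$$\P_1(0<W\leq x)\sim x\,\E[(1-q_0)^2],$$
and the exponent is $1$ whatever the law of the environment. When $q_1<1$, we have $f_1'(q_1)=m_1^{-1}(1-q_0)^2/(1-q_1)^2$, and it follows that $\chi(\nu)=|\E_\nu[X]|$. Corollary \ref{corvar} becomes
$$\varrho=\inf_{\nu\in\mathcal M}\big\{h(\nu)+|\E_\nu[X]|\big\}.$$
The two regimes of \cite{BB14} correspond to an optimal drift which is positive or zero.

\begin{thebibliography}{99}
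\bibitem{AK} K.B. Athreya and S. Karlin. On branching processes with random environments I: Extinction probabilities. \emph{Ann. Math. Stat.} \textbf{42} (1971) 1499--1520.
\bibitem{BBe} V. Bansaye and J. Berestycki. Large deviations for branching processes in random environment. \emph{Markov Process. Related Fields} \textbf{15} (2009) 493--524.
\bibitem{BB13} V. Bansaye and C. B\"oinghoff. Lower large deviations for supercritical branching processes in random environment. \emph{Proc. Steklov Inst. Math.} \textbf{282} (2013) 15--34.
\bibitem{BB14} V. Bansaye and C. B\"oinghoff. Small positive values for supercritical branching processes in random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} (2014) 770--805. arXiv:1112.5257.
\bibitem{Bo} C. B\"oinghoff. Limit theorems for strongly and intermediately supercritical branching processes in random environment with linear fractional offspring distributions. \emph{Stochastic Process. Appl.} \textbf{124} (2014) 3553--3577.
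\bibitem{CZ} P. Chen and M. Zhang. Left tail asymptotics for the density of supercritical branching processes in random environment. arXiv:2610.25848 (2026).
\bibitem{CGZ} F. Comets, N. Gantert and O. Zeitouni. Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. \emph{Probab. Theory Related Fields} \textbf{118} (2000) 65--114.
\bibitem{Dubuc} S. Dubuc. La densit\'e de la loi-limite d'un processus en cascade expansif. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{19} (1971) 281--290.
\bibitem{GLM17} I. Grama, Q. Liu and E. Miqueu. Harmonic moments and large deviations for a supercritical branching process in a random environment. \emph{Electron. J. Probab.} \textbf{22} (2017), no.~99.
\bibitem{GLM23} I. Grama, Q. Liu and E. Miqueu. Asymptotics of the distribution and harmonic moments for a supercritical branching process in a random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{59} (2023). Preprint version: arXiv:1606.04228.
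\bibitem{GLP} I. Grama, Q. Liu and E. Pin. A Kesten--Stigum type theorem for a supercritical multitype branching process in a random environment. \emph{Ann. Appl. Probab.} \textbf{33} (2023).
\bibitem{GLP2} I. Grama, Q. Liu and E. Pin. Berry--Esseen's bound and harmonic moments for supercritical multi-type branching processes in random environments. Preprint.
\bibitem{Hambly} B. Hambly. On the limiting distribution of a supercritical branching process in a random environment. \emph{J. Appl. Probab.} \textbf{29} (1992) 499--518.
\bibitem{HLV} W. Hong, M. Liu and V. Vatutin. Limit theorems for supercritical MBPRE with linear fractional offspring distributions. arXiv:1710.08724 (2017).
\bibitem{HL} C. Huang and Q. Liu. Moments, moderate and large deviations for a branching process in a random environment. \emph{Stochastic Process. Appl.} \textbf{122} (2012) 522--545.
\bibitem{ITM} C.T. Ionescu Tulcea and G. Marinescu. Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues. \emph{Ann. of Math.} \textbf{52} (1950) 140--147.
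\bibitem{Kesten} H. Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} \textbf{131} (1973) 207--248.
\bibitem{Kh} R.Z. Khas'minskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} \textbf{4} (1959) 309--318.
\bibitem{Korevaar} J. Korevaar. \emph{Tauberian Theory: A Century of Developments}. Springer, Berlin (2004).
\bibitem{PP} W. Parry and M. Pollicott. An analogue of the prime number theorem for closed orbits of Axiom A flows. \emph{Ann. of Math.} \textbf{118} (1983) 573--591.
\bibitem{Seneta} E. Seneta. \emph{Non-negative Matrices and Markov Chains}, 2nd edition. Springer, New York (1981).
\bibitem{SW} W.L. Smith and W.E. Wilkinson. On branching processes in random environments. \emph{Ann. Math. Stat.} \textbf{40} (1969) 814--827.
\bibitem{Tanny} D. Tanny. A necessary and sufficient condition for a branching process in a random environment to grow like the product of its means. \emph{Stochastic Process. Appl.} \textbf{28} (1988) 123--139.
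\end{thebibliography}
\end{document}
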